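# Smoothness of Wonderful Weighted Blow-Ups via Ratios of Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gootjes-Dreesbach showed that blowing up a uniformly aligned weighting along a separated building set produces a manifold with corners [GD25]. The blow-up is defined as a subset of a product, but need not be smoothly embedded there, and the original proof compares charts by hand.

We give a short, self-contained proof. Ratios of weighted distances to nested submanifolds extend continuously to the blow-up and supply the coordinates that the product lacks. In each chart, such a ratio is a bounded quotient of monomials times a smooth factor, and is therefore smooth. No transition map between these charts has to be computed.

## 1. Introduction

A *spherical blow-up* is the invariant way of passing to polar coordinates around a submanifold. If the normal coordinates scale with different powers of the radius, one obtains a *weighted* blow-up. The datum this requires is a *weighting* in the sense of Loizides and Meinrenken [LM23], introduced earlier by Melrose as a quasi-homogeneous structure [Mel]. To blow up several submanifolds at once, one embeds the complement of their union in the product of the individual blow-ups and takes the closure. This article explains why, under the hypotheses of [GD25], that closure is a manifold with corners.

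**A motivating example.** Following [GD25, Example 5.5.3], give the origin $H\subset\mathbb R^2$ the weights $(2,1)$ and the line $G=\{x_1=0\}$ the weights $(2,0)$. Over the positive quadrant, their blow-ups have coordinates $(x_1/x_2^2,\,x_2)$ and $(\sqrt{x_1},\,x_2)$. The substitution $x=(s^2t^2,s)$ parametrizes a corner of the closure by
$$(s,t)\longmapsto (t^2,s;\ st,s),\qquad s,t\ge0 .$$
This is not an immersion at $s=t=0$. Recovering $t$ from the product takes a square root, and such roots are what makes changes of chart difficult.

However, $t=\sqrt{x_1}/x_2$ is also the weighted distance to $G$ divided by the weighted distance to $H$. Up to a smooth positive factor, this description does not depend on coordinates. We will use such ratios to define the smooth structure before choosing any chart.

**Blow-ups of building sets.** The closure construction goes back to Fulton and MacPherson [FM94], and its spherical form to Axelrod and Singer [AS94]. Building sets, nests and the associated monomial charts are due to De Concini and Procesi [CP95]. Their theory was extended to subvarieties by Li [Li09] and to real spherical models by Gaiffi [Ga03]. The weighted theory is due to Gootjes-Dreesbach [GD25], whose proof is the only earlier one we know.

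We keep the *control sets* and the chart formulas of [GD25], and prove everything we need about them. The idea of adjoining ratios of distances comes from the work of Kontsevich [Ko03], Gaiffi [Ga03] and Sinha [Si04] on unweighted configuration spaces. Quotients of distance functions on iterated blow-ups appear in [AMN20]. Reading off smoothness from the exponents of boundary defining functions is a standard device on manifolds with corners, see for instance [KR22].

**Summary of results.** We prove the main theorem of [GD25], numbered 5.2.11 there, together with an intrinsic description of the smooth structure.

> **Main Theorem** (see 4.2.3). *Let $\mathcal W$ be a uniformly aligned weighting along a separated building set on $M$. Then $\operatorname{Bl}_{\mathcal W}M$ is a smooth manifold with corners, and its blow-down map is smooth and proper. Its smooth functions are locally generated by those of the individual blow-ups and by the ratios of distances to nested members of the building set.*

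The proof uses no result of [GD25], and no analysis beyond Taylor's formula. It is simpler than the original in three places.

1. Appendix C of [GD25] compares the charts of two nests through a case analysis and an iterated Malgrange preparation argument. We never compare two nests. That appendix is replaced by the last paragraph of the proof of Proposition 4.3.4.
2. To show that control sets are nests, [GD25] uses a characterization of weightings by vanishing ideals, a structure theorem for clean intersections, a product formula for their filtrations and a characterization of nests (2.2.10, 2.8.2–2.8.4 and 4.2.7 there). We test cleanness on one tangent vector and write down the required flag.
3. The inductive relations between coordinates in [GD25, 5.4.4–5.4.6] are replaced by one monomial map and a density argument.

**Structure of this article.** Section 2 proves two lemmas on weightings. Section 3 constructs the blow-up of one weighting and the ratio functions. Section 4 introduces weighted building sets and proves the theorem.

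**Notation & conventions.** Manifolds are Hausdorff and second countable. The ambient manifold $M$ has dimension $m$ and no boundary. A *unit* is a smooth, strictly positive function. We write $\nu_p^*S\subseteq T_p^*M$ for the conormal space of a submanifold $S$. Submanifolds $S_\alpha$ intersect *cleanly* if $S=\bigcap S_\alpha$ is a submanifold and $T_pS=\bigcap T_pS_\alpha$ for all $p\in S$. Equivalently, $\nu^*_pS=\sum\nu_p^*S_\alpha$. They intersect *transversely* if this sum is moreover direct.

## 2. Weightings

### 2.1. Weightings and their normal bundles

Let $T^{(k)}M$ be the space of $k$-jets at $0$ of curves in $M$, where $k\le\infty$. We use the same letter for a curve and its jet. Given weights $w\in\mathbb N_0^m$, a number $t\in\mathbb R$ acts on $a\in\mathbb R^m$ by $t\cdot a=(t^{w_i}a_i)_i$, with $t^0=1$.

**2.1.1. Definition.** A **weighting** along a closed submanifold $N\subseteq M$ is a set $\mathcal W\subseteq T^{(\infty)}M|_N$ with the following local form. Around each point of $N$ there are a chart $x:U\to\mathbb R^m$ and weights $w\in\mathbb N_0^m$ such that $N\cap U$ is cut out by the $x_i$ with $w_i>0$, and curves based in $U$ satisfy
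$$\gamma\in\mathcal W\iff x_i(\gamma(t))=O(t^{w_i})\ \text{ for all } i.$$
Such a chart is called **adapted**.

Thus $\gamma\in\mathcal W$ means that $x(\gamma(t))=t\cdot a(t)$ near $t=0$, with $a$ smooth. We call $a(0)$ the *leading coefficient* of $\gamma$. We also write
$$\gamma_a(t)=x^{-1}(t\cdot a)\qquad\text{on the open set}\qquad D=\{(t,a)\mid t\cdot a\in x(U)\}.$$
The next lemma is the coordinate form of the functoriality of the deformation spaces of [LM23]. Primes refer to the second weighting.

**2.1.2. Lemma.** *Let $\mathcal W\subseteq\mathcal W'$ be weightings with adapted charts $x,x'$ on the same open set. There is a smooth map $A:D\to\mathbb R^m$ with*
$$x'(\gamma_a(t))=t\cdot' A(t,a).$$
*A curve in $\mathcal W$ with leading coefficient $a$ for $x$ has leading coefficient $A(0,a)$ for $x'$.*

*Proof.* If $(0,a)\in D$, then $\gamma_a\in\mathcal W\subseteq\mathcal W'$, so $x_i'(\gamma_a(t))=O(t^{w_i'})$. By Taylor's formula with integral remainder, $t^{-w_i'}x'_i(\gamma_a(t))$ extends to a smooth function $A_i$ on $D$. If $x(\gamma(t))=t\cdot a(t)$, then $x'(\gamma(t))=t\cdot' A(t,a(t))$, which gives the second claim. ∎

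**2.1.3. The weighted normal bundle.** Taking $\mathcal W'=\mathcal W$ shows that having equal leading coefficients is an equivalence relation on $\mathcal W$ that does not depend on the chart. The quotient is the **weighted normal bundle** $\nu\mathcal W$. A class is *zero* if it contains a constant curve, that is, if $a_i=0$ whenever $w_i>0$. The reparametrization $t\mapsto\lambda t$ acts on classes by $a\mapsto\lambda\cdot a$.

In [GD25], two curves are identified if every function $f$ that is $O(t^j)$ along all curves of $\mathcal W$ has the same $t^j$-coefficient along both. This is the same relation. In one direction, apply the proof above to $f$ in place of $x_i'$. In the other, take for $f$ the coordinates multiplied by a cut-off function.

### 2.2. Intersection of weightings

Write $f^{(j)}(\gamma)$ for the $t^j$-coefficient of $f\circ\gamma$. The functions $x_i^{(j)}$ with $j\le k$ are coordinates on $T^{(k)}M$. If $k<\infty$ bounds the weights, a weighting is the preimage of the submanifold
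$$\{x_i^{(j)}=0\ \text{ for all } i \text{ and all } j<w_i\}\subseteq T^{(k)}M.$$
Weightings **intersect cleanly** if these submanifolds do.

The following statement is [GD25, Lemma 2.8.4]. We prove it directly by linearizing at a constant jet, a step that also appears in the proofs of the vanishing-ideal criterion in [GD25] and [Mei26].

**2.2.1. Lemma.** *Let the weighting $\mathcal W$ be the clean intersection of finitely many weightings $\mathcal W_\alpha$. If $\gamma\in\mathcal W$ is non-zero in $\nu\mathcal W$, then it is non-zero in some $\nu\mathcal W_\alpha$.*

*Proof.* By Lemma 2.1.2 we may assume $\gamma=\gamma_a$ in a chart $x$ adapted to $\mathcal W$. Put $p=\gamma(0)$, let $d$ be the least positive weight $w_i$ with $a_i\ne0$, and let $v=\sum_{w_i=d}a_i\partial_i\in T_pM$. Then
$$x(\gamma(t))=x(p)+t^dv+O(t^{d+1}).$$

Let $\zeta$ be the velocity at $s=0$ of the path of jets
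$$s\longmapsto\big[\,t\mapsto x^{-1}(x(p)+s\,t^{d-1}v)\,\big]\in T^{(k)}M.$$
For any function $f$ near $p$, the chain rule shows that $df^{(j)}(\zeta)$ equals $df(v)$ if $j=d-1$ and vanishes otherwise. So $\zeta$ is tangent to a weighting through $p$ exactly when $v$ annihilates all its adapted coordinates of weight at least $d$.

This fails for $\mathcal W$, so by cleanness it fails for some $\mathcal W_\alpha$. Hence $\mathcal W_\alpha$ has an adapted coordinate $x_l'$ of weight $w_l'\ge d$ with $dx_l'(v)\neq0$. Now
$$x_l'(\gamma(t))=t^d\,dx_l'(v)+O(t^{d+1}).$$
Since $\gamma\in\mathcal W_\alpha$, this forces $w_l'=d$, and the $l$-th entry of the leading coefficient is non-zero. ∎

## 3. Blowing up weighted submanifolds

From now on, all weightings lie along submanifolds of positive codimension.

### 3.1. Spherical blow-ups

**3.1.1. Definition.** The **blow-up** of a weighting $\mathcal W$ along $N$ is the set
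$$B=(M\setminus N)\ \sqcup\ \{\text{non-zero classes in }\nu\mathcal W\}/\mathbb R_{>0}.$$
The **blow-down map** $b:B\to M$ is the inclusion on the first part and the base point projection on the second.

**3.1.2. Polar coordinates.** Given an adapted chart, choose a common multiple $L$ of the positive weights and set
$$|a|=\Big(\sum_{w_i>0}a_i^{2L/w_i}\Big)^{1/(2L)}.$$
This function is continuous, is smooth where it is positive, and satisfies $|t\cdot a|=t|a|$ for $t\ge0$. In particular, $\{|a|=1\}$ is a smooth hypersurface.

Sending $(t,a)$ to $\gamma_a(t)$ if $t>0$, and to $[\gamma_a]$ if $t=0$, gives a bijection
$$\{(t,a)\in D\mid t\ge0,\ |a|=1\}\longrightarrow b^{-1}(U).$$
We call its inverse $(r,\theta)$ a **polar chart**. It satisfies $x\circ b=r\cdot\theta$.

In the situation of Lemma 2.1.2, with $\mathcal W'$ a weighting along $N'\supseteq N$, the two polar charts are related on $U\setminus N'$ by
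$$r'=r\,|A|',\qquad \theta'=\frac1{|A|'}\cdot' A,\qquad\text{where } A=A(r,\theta). \tag{3.1}$$

**3.1.3. Proposition** ([LM23]). *The polar charts and the charts of $M\setminus N$ make $B$ a manifold with boundary, and $b$ is smooth and proper.*

*Proof.* Take $\mathcal W'=\mathcal W$. By the second claim of Lemma 2.1.2, $|A|'$ is positive and (3.1) holds at $r=0$ as well. So the polar charts are smoothly compatible with each other. They are also compatible with the charts of $M\setminus N$.

The formula $x\circ b=r\cdot\theta$ shows that $b$ is smooth. It also shows that the preimage of a compact subset of $U$ is closed and bounded in $\mathbb R^{1+m}$, so $b$ is proper. Two points are either separated by $b$ or lie in one chart, so $B$ is Hausdorff. Countably many charts cover it. ∎

This is the structure used in [GD25]. The charts there normalize one coordinate to $a_h=\pm1$ instead of requiring $|a|=1$, which is a smooth rescaling.

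A **distance function** for $\mathcal W$ is a boundary defining function $\rho:B\to[0,\infty)$. That is, $\rho$ is smooth, positive on $M\setminus N$, and a unit times $r$ in every polar chart. One exists by (3.1) and a partition of unity. Since $x_i/\rho^{w_i}$ is a unit times $\theta_i$, we have:
$$\text{the functions } x_i/\rho^{w_i}\text{ with } w_i>0 \text{ are smooth on } b^{-1}(U) \text{ and have no common zero.}\tag{3.2}$$

### 3.2. Ratios and induced maps

**3.2.1. Lemma.** *Let $\mathcal W\subseteq\mathcal W'$ be weightings along $N\subseteq N'$, with blow-ups $B,B'$ and distance functions $\rho,\rho'$.*

1. *The ratio $\rho'/\rho$ extends from $M\setminus N'$ to a continuous function $\sigma:B\to[0,\infty)$.*
2. *On $\{\sigma>0\}$ the function $\sigma$ is smooth, and there is a smooth map $\beta:\{\sigma>0\}\to B'$ with $b'\circ\beta=b$ and $\rho'\circ\beta=\sigma\rho$.*
3. *A boundary point $[\gamma]\in B$ has $\sigma([\gamma])>0$ exactly when $\gamma$ is non-zero in $\nu\mathcal W'$.*

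*Proof.* The extensions are unique by density, so we may work locally on $M$. Away from $N$, the function $\rho$ is a unit, and $\rho'$ tends to zero at $N'$ because $b'$ is proper. There we set $\sigma=0$ on $N'$ and take $\beta$ to be the identity.

Near a point of $N$, use (3.1). The function $|A|'$ is continuous on $b^{-1}(U)$. Where it is positive, it is smooth and (3.1) defines a smooth map $\beta$. Write $\rho=ur$ and $\rho'=u'r'$ with units $u,u'$, so that
$$\rho'/\rho=(u'/u)\,|A|'.$$
On $\{|A|'>0\}$ the first factor extends to the unit $(u'\circ\beta)/u$. This unit is bounded over compact subsets of $U$, because $b$ and $b'$ are proper. Hence the ratio extends continuously by zero to $\{|A|'=0\}$. This proves (1) and (2). Part (3) holds because $A(0,\theta)$ is the leading coefficient of $\gamma_\theta$ for $x'$. ∎

## 4. Blowing up weighted building sets

### 4.1. Weighted building sets

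We recall the hypotheses of [GD25].

**4.1.1. Definition.** A **building set** is a locally finite family $\mathcal G$ of non-empty closed submanifolds of positive codimension, each subfamily of which intersects cleanly in a connected, possibly empty, submanifold.

1. If $S$ is a non-empty intersection of members, its **factors** are the minimal members of $\mathcal G$ containing $S$. They form a set $\mathcal G_S$.
2. $\mathcal G$ is **separated** if the factors of each such $S$ intersect transversely.
3. A **nest** is a union $\mathcal G_{S_1}\cup\dots\cup\mathcal G_{S_l}$, where $l\geq 0$ and the $S_j$ form a chain (a *flag*) of such intersections.

**4.1.2. Definition.** A **weighting $\mathcal W$ along $\mathcal G$** assigns to each $G\in\mathcal G$ a weighting $\mathcal W_G$ along $G$, subject to one condition: if $G=\bigcap\mathcal P$ with $\mathcal P\subseteq\mathcal G$, then $\mathcal W_G$ is the clean intersection of the $\mathcal W_P$ with $P\in\mathcal P$.

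It is **uniformly aligned** if, for every nest $\mathcal N$, each point of $\bigcap\mathcal N$ has a chart adapted to all $\mathcal W_N$ with $N\in\mathcal N$, in which the non-zero weights given to any one coordinate agree.

Taking $\mathcal P=\{H,G\}$ shows that $H\subseteq G$ implies $\mathcal W_H\subseteq\mathcal W_G$.

**4.1.3. Remark.** Local finiteness is regarded as automatic in [GD25, §4.1], but it has to be part of the definition. The origin of $\mathbb R^2$ and the lines $x_2=x_1/n$, with all normal weights equal to one, satisfy the other hypotheses. In the closure defined below, the sectors between the lines lie in different components. Infinitely many components then meet the compact preimage of the closed unit disc, so the closure is not locally connected.

For the rest of the article, $\mathcal W$ is a uniformly aligned weighting along a separated building set $\mathcal G$. We assume $\mathcal G\neq\emptyset$, since otherwise the blow-up is $M$ by convention.

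### 4.2. Blow-ups

Let $b_G:B_G\to M$ be the blow-up of $\mathcal W_G$, and put $M^\circ=M\setminus\bigcup\mathcal G$.

**4.2.1. Definition.** The **blow-up** $X=\operatorname{Bl}_{\mathcal W}M$ is the closure of the diagonal copy of $M^\circ$ in $\prod_{G}B_G$, with the subspace topology. We write $\pi_G:X\to B_G$ for the projections. The **blow-down map** is $b=b_G\circ\pi_G$.

An identity between continuous maps on an open subset of $X$, with values in a Hausdorff space, can be checked at the points of $M^\circ$. We refer to this as *density*. For example, it shows that $b$ does not depend on $G$.

Fix a distance function $\rho_G$ on each $B_G$. For $H\subseteq G$, Lemma 3.2.1 provides a continuous function
$$\sigma_{GH}=\rho_G/\rho_H\quad\text{on } B_H$$
and a smooth map $\beta_{GH}:\{\sigma_{GH}>0\}\to B_G$. We regard functions on the factors as functions on $X$ by means of the projections.

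**4.2.2. Definition.** A function on an open subset of $X$ is **regular** if it is locally a smooth function of finitely many functions of the following two kinds:

1. smooth functions on open subsets of the $B_G$,
2. the ratios $\sigma_{GH}$ with $H\subseteq G$.

This notion does not depend on the $\rho_G$, since two choices differ by a unit on $B_G$.

**4.2.3. Theorem.** *The space $X$ has a structure of a smooth manifold with corners whose smooth functions are exactly the regular functions. The blow-down map $b:X\to M$ is smooth and proper.*

We will construct a chart around a given point $\xi\in X$. Put $p=b(\xi)$. For members $H,G$ through $p$, say that $H$ **controls** $G$ if
$$H\subseteq G\quad\text{and}\quad\sigma_{GH}(\xi)>0.$$
By density, $\sigma_{GH}\sigma_{HK}=\sigma_{GK}$. So control is a partial order on the finitely many members through $p$. Its minimal elements form the **control set** $\mathcal N$ of $\xi$. Every member through $p$ is thus controlled by an element of $\mathcal N$, and an element of $\mathcal N$ is controlled only by itself.

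**4.2.4. Lemma.** *The control set $\mathcal N$ is a nest, and any two of its elements are either comparable under inclusion or transverse.*

*Proof.* Let $\emptyset\ne\mathcal P\subseteq\mathcal N$ and $S=\bigcap\mathcal P$. We claim that the factors of $S$ are exactly the inclusion-minimal elements of $\mathcal P$.

We begin with the conormal splitting used in [GD25, Lemma 4.2.6]. Each $P\in\mathcal P$ contains a factor of $S$, so the factors intersect in $S$. Cleanness and separation give
$$\sum_{P\in\mathcal P}\nu_p^*P=\nu_p^*S=\bigoplus_{F\in\mathcal G_S}\nu_p^*F .$$
For a factor $F$, put $\mathcal P_F=\{P\in\mathcal P\mid P\supseteq F\}$. The subspaces $\sum_{P\in\mathcal P_F}\nu_p^*P\subseteq\nu_p^*F$ together span the direct sum, so each of these inclusions is an equality. Hence $\mathcal P_F\ne\emptyset$, and $F$ is a closed submanifold of full dimension in the connected manifold $\bigcap\mathcal P_F$. Therefore $F=\bigcap\mathcal P_F$.

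It follows that $\mathcal W_F$ is the clean intersection of the $\mathcal W_P$ with $P\in\mathcal P_F$. Lemmas 2.2.1 and 3.2.1(3), applied to the boundary point $\pi_F(\xi)$, show that $F$ controls some $P\in\mathcal P_F$. As $P\in\mathcal N$, we get $F=P$. So every factor belongs to $\mathcal P$. Since every element of $\mathcal P$ contains a factor, the claim follows.

By the claim, two incomparable elements of $\mathcal N$ are the factors of their intersection, and hence transverse. Now list $\mathcal N$ as $N_1,\dots,N_l$ so that no element is preceded by a proper subset of it, and put $S_j=N_1\cap\dots\cap N_j$. The claim gives $N_j\in\mathcal G_{S_j}\subseteq\mathcal N$. Thus $\mathcal N=\bigcup_j\mathcal G_{S_j}$ is a nest. ∎

### 4.3. Charts

**4.3.1. Choice of coordinates.** By Lemma 4.2.4 and uniform alignment, there are a chart $x$ on an open set $U\ni p$, weights $w_i$, and non-empty index sets $I_N$ for $N\in\mathcal N$ with the following property. The chart is adapted to $\mathcal W_N$, with weight $w_i>0$ for $i\in I_N$ and weight zero otherwise. Shrink $U$ so that it meets only members of $\mathcal G$ through $p$, and identify $U$ with $x(U)$.

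If $N\subseteq N'$, then $I_N\supseteq I_{N'}$. If $N$ and $N'$ are transverse, then $I_N\cap I_{N'}=\emptyset$. So for each $i$, the elements $N$ with $i\in I_N$ form a chain. Let $N(i)$ be its largest element, or $\emptyset$ if the chain is empty. Then
$$i\in I_N\iff N\subseteq N(i).\tag{4.1}$$
In particular, the elements of $\mathcal N$ properly contained in a given $N\in\mathcal N$ form a chain. Let $N^-$ be the largest of them, or $\emptyset$ if there is none.

By (3.2), each $N\in\mathcal N$ has an index $h(N)\in I_N$ such that $x_{h(N)}/\rho_N^{w_{h(N)}}$ is non-zero at $\xi$. On the other hand, if $N\subsetneq N'\in\mathcal N$ and $i\in I_{N'}$, then
$$\frac{x_i}{\rho_N^{w_i}}=\sigma_{N'N}^{\,w_i}\,\frac{x_i}{\rho_{N'}^{w_i}}$$
vanishes at $\xi$, because $N$ does not control $N'$. Here we use that $N$ and $N'$ give $x_i$ the same weight. We conclude that
$$N(h(N))=N.\tag{4.2}$$
So $h$ is injective. After changing the signs of some coordinates, we may therefore assume that all $x_{h(N)}/\rho_N^{w_{h(N)}}$ are positive on an open neighbourhood $O\subseteq b^{-1}(U)$ of $\xi$.

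**4.3.2. The chart and the monomial map.** On $O$, put $\ell_N=x_{h(N)}^{1/w_{h(N)}}$ and $\ell_\emptyset=1$. Define
$$y_{h(N)}=\frac{\ell_N}{\ell_{N^-}}\quad(N\in\mathcal N),\qquad\qquad y_i=\frac{x_i}{\ell_{N(i)}^{\,w_i}}\quad(i\notin h(\mathcal N)).\tag{4.3}$$

By the choice of $O$, each $\ell_N$ is $\rho_N$ times a positive regular function. Up to such factors, $y_{h(N)}$ is $\sigma_{NN^-}$, or $\rho_N$ if $N^-=\emptyset$. Likewise, each other $y_i$ is $x_i/\rho_{N(i)}^{w_i}$, or $x_i$ if $N(i)=\emptyset$. So (4.3) extends from $O\cap M^\circ$ to a continuous map with *regular components*
$$y:O\to Q=\{z\in\mathbb R^m\mid z_{h(N)}\ge0\text{ for all }N\in\mathcal N\}.$$
Write $t_N=z_{h(N)}$ and $Q^\circ=\{\text{all }t_N>0\}$. All $t_N$ vanish at $\eta=y(\xi)$, since $p\in N$ and $N$ is controlled only by itself.

In the other direction, let $\tau_N$ be the product of the $t_{N'}$ over all $N'\in\mathcal N$ with $N'\subseteq N$, and let $\tau_\emptyset=1$. Define $\phi:Q\to\mathbb R^m$ by
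$$\phi(z)_i=\tau_{N(i)}^{\,w_i}\cdot\begin{cases}1&\text{if } i\in h(\mathcal N),\\ z_i&\text{otherwise.}\end{cases}\tag{4.4}$$

By (4.2) and a telescoping product, (4.3) and (4.4) are mutually inverse bijections between $\{\text{all }x_{h(N)}>0\}\subseteq\mathbb R^m$ and $Q^\circ$, under which $\ell_N=\tau_N$. By density, $\phi\circ y=b$ on $O$. In particular, $\phi(\eta)=p$.

**4.3.3. Lemma.** *There is an open neighbourhood $V\subseteq\phi^{-1}(U)$ of $\eta$ with the following property. For every $G\in\mathcal G$ there is a smooth map $\Phi_G:V\to B_G$ such that $b_G\circ\Phi_G=\phi$ and $\rho_G\circ\Phi_G$ is a unit times a monomial in the $t_N$.*

*Proof.* Start with $V=\phi^{-1}(U)$.

*Case 1: $G=N\in\mathcal N$.* By (4.1), $\tau_N$ divides $\tau_{N(i)}$ for all $i\in I_N$. So $\phi=\tau_N\cdot a$ for the weights of $\mathcal W_N$, with a polynomial map $a$. By (4.2) we have $a_{h(N)}=1$, so $|a|$ is a unit. Define $\Phi_N$ in the polar chart by
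$$r=\tau_N|a|,\qquad\theta=|a|^{-1}\cdot a.$$
This map has the required properties. By density, $\Phi_N\circ y=\pi_N$ on $y^{-1}(V)$, and hence $\Phi_N(\eta)=\pi_N(\xi)$.

*Case 2: $p\in G\notin\mathcal N$.* Some $N\in\mathcal N$ controls $G$, so $\sigma_{GN}(\Phi_N(\eta))>0$. Shrink $V$ until $\sigma_{GN}\circ\Phi_N$ is positive. It is then a unit, by Lemma 3.2.1(2). The map $\Phi_G=\beta_{GN}\circ\Phi_N$ is a smooth lift of $\phi$, and
$$\rho_G\circ\Phi_G=(\sigma_{GN}\circ\Phi_N)\,(\rho_N\circ\Phi_N).$$
This case occurs for only finitely many $G$.

*Case 3: $p\notin G$.* Then $U$ is an open subset of $B_G$ on which $\rho_G$ is a unit. Take $\Phi_G=\phi$. ∎

**4.3.4. Proposition.** *After shrinking $V$, the map $y:y^{-1}(V)\to V$ is a homeomorphism, and $f\circ y^{-1}$ is smooth on its domain for every regular function $f$.*

*Proof.* Consider the continuous map $\Phi=(\Phi_G)_G:V\to\prod_GB_G$. On the dense subset $V^\circ=V\cap Q^\circ$, all $\rho_G\circ\Phi_G$ are positive. So $\phi(V^\circ)\subseteq M^\circ$, and there $\Phi$ is $\phi$ followed by the diagonal inclusion. Hence $\Phi(V)\subseteq X$.

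By density, $\Phi\circ y$ is the identity on $y^{-1}(V)$. In particular $\Phi(\eta)=\xi$, and we may shrink $V$ so that $\Phi(V)\subseteq O$. Then $y\circ\Phi$ is the identity on $V^\circ$, and hence on $V$. So $y$ is a homeomorphism with inverse $\Phi$.

The maps $\pi_G\circ\Phi=\Phi_G$ are smooth, so it remains to treat the ratios. By Lemma 4.3.3,
$$\sigma_{GH}\circ\Phi=\frac{\rho_G\circ\Phi_G}{\rho_H\circ\Phi_H}=u\prod_{N\in\mathcal N}t_N^{\,e_N}\qquad\text{on }V^\circ,$$
with a unit $u$ on $V$ and integers $e_N$. The left-hand side is continuous on all of $V$. Since $\eta\in V$, there is for each $N$ a point of $V$ where $t_N$ vanishes and the other $t_{N'}$ do not. Boundedness near that point forces $e_N\ge0$. So the right-hand side is smooth on $V$, and it equals $\sigma_{GH}\circ\Phi$ there by continuity. ∎

### 4.4. Smooth structure

*Proof of Theorem 4.2.3.* Being locally finite, $\mathcal G$ is countable. So $X$ is a subspace of a countable product of manifolds with boundary, and is Hausdorff and second countable.

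Proposition 4.3.4 gives a chart with corners $y$ around every point of $X$. Its components are regular, and all regular functions are smooth in it. If $y'$ is another such chart, then $y'\circ y^{-1}$ is smooth because the components of $y'$ are regular. So these charts form a smooth atlas. A smooth function of $y$ is regular, so the smooth functions for this atlas are exactly the regular ones.

In particular, each $\pi_G$ is smooth, and so is $b=b_G\circ\pi_G$. If $K\subseteq M$ is compact, then $b^{-1}(K)$ is closed in $\prod_Gb_G^{-1}(K)$. This product is compact by Proposition 3.1.3 and Tychonoff's theorem. Hence $b$ is proper. ∎

**4.4.1. Remark.** Formula (4.3) agrees with [GD25, Definition 5.4.1], with the control set as the nest and the signs absorbed into $x$. We have therefore obtained the same smooth structure. For finite $\mathcal G$, the theorem also shows that the projections $\pi_G$ and the ratios $\sigma_{GH}$ together embed $X$ smoothly, although the projections alone may not.
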